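\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Gromov's Betti Number Theorem on Finsler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lower curvature bound and an upper diameter bound limit the Betti numbers of a Riemannian manifold, however collapsed it may be. Gromov's proof depends on Toponogov's triangle comparison, which fails in every normed space that is not Euclidean. We prove the theorem for Finsler manifolds, reversible or not, with coefficients in any field. The bound depends on the dimension, the diameter, a lower bound for the flag curvature, and two standard non-Riemannian quantities: the uniformity constant and the tangent curvature. Neither has to be small, and the dependence on the second is polynomial. We assume no lower bound on the volume and no upper bound on the flag curvature.
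\end{abstract}

\section{Introduction}\label{S1}

Gromov's Betti number theorem \cite{Gr} is one of the few general restrictions that a lower bound on sectional curvature places on topology. It bounds the total Betti number of a closed Riemannian $n$-manifold with curvature at least $-\kappa^2$ and diameter at most $D$ in terms of $n$ and $\kappa D$. Abresch \cite{Ab} improved the constant and treated open manifolds of asymptotically nonnegative curvature. Cheeger \cite{Ch} gives an exposition.

Much of comparison geometry has been carried over to Finsler manifolds, where flag curvature takes the place of sectional curvature. This is so for the theorems of Bonnet--Myers, Synge and Rauch (see Bao, Chern and Shen \cite{BCS}), and for volume comparison and precompactness (Shen \cite{Sh1}, Wu \cite{Wu}). These results examine one geodesic at a time. Gromov's theorem compares geodesics with different directions, by means of Toponogov's theorem. A Finsler manifold that satisfies the conclusion of Toponogov's theorem is Riemannian, so this tool is lost.

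Two earlier works come closest to ours. Ohta \cite{Oh} showed that bounds on the flag curvature, on Shen's tangent curvature and on the smoothness of the tangent norms make the squared distance semiconcave. His constant is in general larger than the Riemannian one, even at arbitrarily small scales. Kondo, Ohta and Tanaka \cite{KOT1,KOT2} proved a Toponogov type theorem for certain triangles and deduced finiteness of topological type for a class of open manifolds. Among other things, they assume that the tangent curvature vanishes in the relevant directions. Berwald manifolds, whose tangent curvature vanishes identically, share their connection with a Riemannian metric by a theorem of Szab\'o \cite{Sz}. Beyond that class we know of no answer to the following problem.

\begin{problem}\label{P1}
Can the Betti numbers of a Finsler manifold with flag curvature bounded below be estimated independently of its volume, its injectivity radius, and any upper bound on its flag curvature?
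\end{problem}

We give a positive answer, with a bound that involves the same kind of non-Riemannian data as Ohta's theorem. Write $g_v$ for the fundamental tensor of the Finsler metric $F$ at $v\ne0$, and $\mathcal T$ for the tangent curvature; both are recalled in Section \ref{S2}. Following Egloff \cite{Eg}, call $F$ \emph{$\Lambda$-uniform} if $g_u\le\Lambda^2g_v$ for all nonzero $u,v$ in the same tangent space. The following theorem is proved in Section \ref{S5}.

\begin{theorem}\label{T1}
For $n\ge2$ and $\Lambda\ge1$ there is a constant $C(n,\Lambda)$ with the following property. Let $(M,F)$ be a closed, connected, $\Lambda$-uniform Finsler $n$-manifold of diameter at most $D$. Suppose that, for some $\kappa,\delta\ge0$, the flag curvature is at least $-\kappa^2$ and
\[
|\mathcal T_v(w)|\le\delta\,F(v)F(w)^2 .
\]
Then, for every field $\FF$,
\[
\sum_{i=0}^n\dim H_i(M;\FF)\le C(n,\Lambda)\,\bigl(1+(\kappa+\delta)D\bigr)^n\,e^{(n-1)\kappa D}.
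\]
\end{theorem}

Every closed Finsler manifold satisfies the hypotheses for some $\Lambda,\kappa,\delta$. Riemannian metrics have $\Lambda=1$ and $\delta=0$, and for them the statement is Gromov's theorem. We do not prove a bound that is independent of $\Lambda$ and $\delta$. That stronger form of Problem \ref{P1} is left open.

The reason the theorem survives is that the sharp constants in Toponogov's theorem are not needed. Let $x$ be a critical point of the distance from $p$, and let $y$ be much farther away. Semiconcavity, with any constant, shows that the detour from $p$ to $y$ through $x$ wastes a definite fraction of $d(p,x)$. This fraction may be very small. But the distance to $y$ is as nearly concave as we please at the scale $d(p,x)$, so the waste forces a definite gap between the directions from $p$ to $x$ and to $y$. The gap is measured in the norm of $T_pM$, and no notion of angle is required.

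This argument is given in Section \ref{S3}, under a hypothesis that does not mention curvature and allows an arbitrary modulus of smoothness. Section \ref{S4} derives a bound on homology from that hypothesis. The induction used there is Gromov's, and we write it out for an asymmetric distance. Section \ref{S5} verifies the hypothesis under curvature bounds and gives a corollary for open manifolds.

\section{Finsler metrics and their distance functions}\label{S2}

In this section we fix notation and recall the facts from \cite{BCS,Sh2} that we use. Throughout, $M$ is a connected $n$-manifold without boundary, $n\ge2$, and $F\colon TM\to[0,\infty)$ is a Finsler metric. Thus $F$ is positively homogeneous of degree one and smooth off the zero section, and
\[
g_v(w,w)=\tfrac12\,\frac{d^2}{dt^2}\Big|_{t=0}F(v+tw)^2
\]
is positive definite for $v\neq0$. One has
\begin{equation}\label{fund}
g_v(v,v)=F(v)^2,\qquad g_v(v,w)\le F(v)F(w).
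\end{equation}
We always assume that
\begin{equation}\label{rev}
F(-w)\le\Lambda F(w)\qquad\text{for all }w\in TM.
\end{equation}
A $\Lambda$-uniform metric satisfies $g_v(w,w)\le\Lambda^2F(w)^2$, and taking $v=-w$ gives \eqref{rev}.

Let $d(x,y)$ be the infimum of the lengths of curves from $x$ to $y$. By \eqref{rev}, $d(y,x)\le\Lambda d(x,y)$. Balls are open forward balls, $B(p,r)=\{x:d(p,x)<r\}$. We assume that $M$ is complete. Then balls are relatively compact, and there is a minimal geodesic from any point to any other. Geodesics have unit speed.

Let $\Gamma(v)$ denote the Christoffel symbols of the Chern connection with reference vector $v$. Geodesics satisfy $\ddot\gamma+\Gamma(\dot\gamma)(\dot\gamma,\dot\gamma)=0$. For nonzero $v,w\in T_xM$, the \emph{tangent curvature} is
\begin{equation}\label{tangent}
\mathcal T_v(w)=g_v\bigl(v,(\Gamma(w)-\Gamma(v))(w,w)\bigr).
\end{equation}

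Let $c\colon[0,\ell]\to M$ be a geodesic. Along $c$, inner products $\langle\cdot,\cdot\rangle$, norms $|\cdot|$ and covariant derivatives are taken with reference vector $\dot c$. The covariant derivative $U\mapsto U'$ is compatible with this inner product. The Jacobi equation is $U''+RU=0$, where $R$ is symmetric and $R\dot c=0$. If the flag curvature is at least $-\kappa^2$, then $\langle RU,U\rangle\ge-\kappa^2|U|^2$. For a smooth variation $c_t$ of $c$, with variation field $U$ and length $\mathcal L(t)$, the variation formulas \cite[Chapter 5]{BCS} give
\begin{align}
\mathcal L'(0)&=\langle U,\dot c\rangle\Big|_0^\ell,\label{first}\\
\mathcal L''(0)&\le\int_0^\ell\bigl(|U'|^2-\langle RU,U\rangle\bigr)\,ds
+\bigl\langle\partial_t^2c_t|_{t=0}+\Gamma(\dot c)(U,U),\dot c\bigr\rangle\Big|_0^\ell .\label{second}
\end{align}
In \eqref{second} we have dropped the nonpositive term $-\int_0^\ell\langle U',\dot c\rangle^2ds$.

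Critical points are defined as in Grove and Shiohama \cite{GS}; compare \cite{KOT2}. For $x\ne p$, let $\Xi_p(x)$ be the set of covectors $g_v(v,\cdot)$, where $v$ is the final velocity of a minimal geodesic from $p$ to $x$.

\begin{definition}
A point $x\ne p$ is \emph{critical for $p$} if for every $w\in T_xM$ there is $\xi\in\Xi_p(x)$ with $\xi(w)\le0$.
\end{definition}

\begin{lemma}[Isotopy Lemma]\label{L1}
Let $0<a<b$, and suppose that no point $x$ with $a\le d(p,x)\le b$ is critical for $p$. Then the inclusion $B(p,a)\subset B(p,b)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $Z$ be the compact set $\{x:a\le d(p,x)\le b\}$. A limit of minimal geodesics is minimal, so the sets $\Xi_p(x)$ are compact and upper semicontinuous in $x$. Hence each point of $Z$ has a neighborhood in $M\setminus\{p\}$ carrying a smooth vector field on which all covectors of all the $\Xi_p(x)$ are at least $1$. A partition of unity gives a smooth field $W$, compactly supported in $M\setminus\{p\}$, such that $\xi(W)\ge0$ for all $\xi\in\Xi_p(x)$ and all $x\neq p$, and $\xi(W)\ge1$ if $x\in Z$.

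Let $\phi_t$ be the flow of $-W$. By \eqref{first}, the upper right derivative of $t\mapsto d(p,\phi_t(x))$ is at most $0$, and it is at most $-1$ while $\phi_t(x)\in Z$. So for $t\ge0$ the map $\phi_t$ sends each of the two balls into itself, and $\phi_b$ sends $B(p,b)$ into $B(p,a)$. Thus $\phi_b$ is a homotopy inverse of the inclusion.
\end{proof}

\section{Critical points at separated scales}\label{S3}

The goal of this section is to bound the number of scales at which a distance function can have critical points. Fix $\rho\in(0,\infty]$, an integer $N\ge2$, and a nondecreasing function $\sigma\colon(0,1]\to[0,\infty)$ with $\sigma(s)\to0$ as $s\to0$.

\begin{definition}
\textbf{Hypothesis (H).} The manifold $(M,F)$ is complete, satisfies \eqref{rev}, and has the following properties.
\begin{enumerate}
\item[(H1)] Every ball of radius $r\le\rho$ is covered by at most $N$ balls of radius $r/2$.
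\item[(H2)] Let $c\colon[0,r]\to M$ and $\gamma\colon[0,t]\to M$ be minimal geodesics with $0<t\le r\le\rho$, and let $w=\dot\gamma(0)$. If $\gamma(0)=c(r)$ and $v=\dot c(r)$, then
\begin{equation}\label{fw}
d(c(0),\gamma(t))\le r+t\,g_v(v,w)+t\,\sigma(t/r).
\end{equation}
If $\gamma(0)=c(0)$ and $v=\dot c(0)$, then
\begin{equation}\label{bw}
d(\gamma(t),c(r))\le r-t\,g_v(v,w)+t\,\sigma(t/r).
\end{equation}
\end{enumerate}
\end{definition}

Condition (H2) says that the first variation formula has a uniform, scale invariant, one-sided remainder. We assume Hypothesis (H) in this section and the next. Choose $\eta\in(0,1]$, and then $E\ge2$, such that
\begin{equation}\label{constants}
\sigma(\eta)\le\tfrac12,\qquad\sigma(1/E)\le\tfrac\eta4 ,
\end{equation}
and put $m_0=\lfloor(1+8\Lambda/\eta)^n\rfloor$. A \emph{critical chain} for $p$ is a sequence $x_1,\dots,x_m$ of points critical for $p$ with
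\[
d(p,x_{i+1})\ge E\,d(p,x_i)\quad(1\le i<m),\qquad d(p,x_m)\le\rho .
\]

\begin{theorem}\label{T2}
A critical chain has at most $m_0$ points.
\end{theorem}

The theorem rests on the next proposition, which replaces both uses of Toponogov's theorem in the Riemannian argument.

\begin{proposition}\label{Pr1}
Let $x$ be critical for $p$, and let $y$ satisfy $E\,d(p,x)\le d(p,y)\le\rho$. Let $u$ and $v$ be the initial velocities of any minimal geodesics from $p$ to $x$ and from $p$ to $y$. Then $F(v-u)\ge\eta/4$.
\end{proposition}

\begin{proof}
Put $r=d(p,x)$ and $\ell=d(p,y)$. Then $d(x,y)\ge\ell-r\ge r$. Let $\gamma$ be a minimal geodesic from $x$ to $y$. Since $x$ is critical, there is a minimal geodesic from $p$ to $x$ whose final velocity $z$ satisfies $g_z(z,\dot\gamma(0))\le0$. Apply \eqref{fw} to this geodesic and to $\gamma$, with $t=\eta r$. By \eqref{constants},
\[
d(p,\gamma(\eta r))\le r+\tfrac12\eta r .
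\]
Since $d(\gamma(\eta r),y)=d(x,y)-\eta r$, the triangle inequality gives $\ell\le r-\frac12\eta r+d(x,y)$, that is,
\begin{equation}\label{lower}
d(x,y)\ge\ell-r+\tfrac12\eta r .
\end{equation}

Now apply \eqref{bw} to the given geodesics from $p$ to $y$ and from $p$ to $x$. As $r/\ell\le1/E$,
\begin{equation}\label{upper}
d(x,y)\le\ell-r\,g_v(v,u)+\tfrac14\eta r .
\end{equation}
Comparing \eqref{lower} with \eqref{upper} and using \eqref{fund}, we obtain
\[
\tfrac\eta4\le1-g_v(v,u)=g_v(v,v-u)\le F(v-u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $x_1,\dots,x_m$ be a critical chain for $p$, and let $v_i$ be the initial velocity of a minimal geodesic from $p$ to $x_i$. Consider the symmetric norm $\|w\|=\max\{F(w),F(-w)\}$ on $T_pM$. We have $\|v_i\|\le\Lambda$, and $\|v_j-v_i\|\ge\eta/4$ for $i<j$ by Proposition \ref{Pr1}. The open norm balls of radius $\eta/8$ about the $v_i$ are disjoint and lie in the ball of radius $\Lambda+\eta/8$ about $0$. Comparing Lebesgue measures gives $m\le(1+8\Lambda/\eta)^n$.
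\end{proof}

\begin{remark}
The order of the choices in \eqref{constants} is essential. A poor modulus $\sigma$ makes the gain in \eqref{lower} small. This is compensated by separating the scales further, which reduces the error in \eqref{upper} and leaves \eqref{lower} unchanged.
\end{remark}

\section{Homology at scale $r$}\label{S4}

In this section we turn Theorem \ref{T2} into a bound on homology, following the scheme of \cite{Gr,Ch}. Homology is singular homology with coefficients in a fixed field $\FF$. For open sets $U\subset U'$ of $M$, let $\rank_q(U,U')$ be the rank of $H_q(U)\to H_q(U')$, and let $\rank(U,U')$ be the sum over $q$. Only the degrees $q\le n$ contribute. Put
\[
L=10\Lambda,\qquad\lambda=12\Lambda,
\]
and define the \emph{content} of a pair $(p,r)$ by
\[
\cont(p,r)=\rank\bigl(B(p,r),B(p,Lr)\bigr).
\]
We will often use that $\rank_q(U_1,U_4)\le\rank_q(U_2,U_3)$ when $U_1\subset U_2\subset U_3\subset U_4$.

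\begin{theorem}\label{T3}
Assume Hypothesis (H). There is a constant $C_0$, depending only on $n,\Lambda,N,\sigma$, such that $\cont(p,r)\le C_0$ for all $p\in M$ and $0<r\le\rho/(3\Lambda)$. If $\rho=\infty$, then $\sum_i\dim H_i(M;\FF)\le C_0$.
\end{theorem}

We first need a form of Gromov's covering lemma.

\begin{lemma}[Covering Lemma]\label{L2}
Let $p_1,\dots,p_P\in M$ and $s>0$. For $0\le j\le n+1$ put $U_i^j=B(p_i,\lambda^js)$ and $U^j=\bigcup_iU_i^j$. Let $\nu$ be the number of nonempty sets $I\subset\{1,\dots,P\}$ with $|I|\le n+1$ and $\bigcap_{i\in I}U_i^n\ne\emptyset$. Then
\[
\rank(U^0,U^{n+1})\le(n+1)\,\nu\max_{i,\ 0\le j\le n}\cont(p_i,\lambda^js).
\]
\end{lemma}

\begin{proof}
Write $U_I^j=\bigcap_{i\in I}U_i^j$. The \v Cech--singular bicomplex of the cover $\{U_i^j\}_i$ computes the homology of $U^j$ (see Bott and Tu \cite[\S15]{BT}). Its spectral sequence gives a filtration
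\[
0=\mathcal F^j_{-1}\subset\mathcal F^j_0\subset\dots\subset\mathcal F^j_q=H_q(U^j)
\]
in which $\mathcal F^j_a/\mathcal F^j_{a-1}$ is a subquotient of $\bigoplus_{|I|=a+1}H_{q-a}(U^j_I)$. All this is natural for the inclusions $U_i^j\subset U_i^{j+1}$, and the rank of a linear map does not increase on passing to subquotients.

Fix $q\le n$, and for $0\le j\le q$ put
\[
e_{q,j}=\sum_{|I|=q-j+1}\rank_j(U_I^j,U_I^{j+1}).
\]
Taking $a=q-j$ above, we see that a subspace of $\mathcal F^j_{q-j}$ of codimension at most $e_{q,j}$ is mapped into $\mathcal F^{j+1}_{q-j-1}$. Apply this for $j=0,\dots,q$ in turn. A subspace of $H_q(U^0)$ of codimension at most $\sum_je_{q,j}$ is mapped into $\mathcal F^{q+1}_{-1}=0$. Summing over $q$ gives
\begin{equation}\label{MV}
\rank(U^0,U^{n+1})\le\sum_{j=0}^n\ \sum_{1\le|I|\le n+1}\rank_j(U_I^j,U_I^{j+1}).
\end{equation}

Suppose that $U_I^j\ne\emptyset$, and fix $i\in I$. For $i'\in I$ we have $d(p_{i'},p_i)\le(1+\Lambda)\lambda^js$. Since $L+1+\Lambda\le\lambda$,
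\[
U_I^j\subset B(p_i,\lambda^js)\subset B(p_i,L\lambda^js)\subset U_I^{j+1}.
\]
The corresponding term of \eqref{MV} is therefore at most $\cont(p_i,\lambda^js)$. There are at most $(n+1)\nu$ such terms.
\end{proof}

For the rest of the section, all pairs $(p,r)$ have $0<r\le\rho/(3\Lambda)$. Let $m(q,t)$ be the greatest length of a critical chain for $q$ whose first point $x_1$ has $d(q,x_1)\ge t$. We set $m(q,t)=0$ if there is no such chain. The \emph{corank} of $(p,r)$ is
\[
k(p,r)=\min\{m(q,3\Lambda Er):q\in B(p,Lr)\}.
\]
By Theorem \ref{T2}, $0\le k(p,r)\le m_0$.

Call $(p,r)$ \emph{compressible} if there is $q\in B(p,2r)$ such that no point $x$ with $r/2\le d(q,x)\le3\Lambda r$ is critical for $q$.

\begin{proposition}\label{Pr2}
Suppose that $(p,r)$ is compressible, and let $q$ be as in the definition. Then $B(q,Lr/2)\subset B(p,Lr)$, and
\[
\cont(p,r)\le\cont(q,r/2),\qquad k(p,r)\le k(q,r/2).
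\]
\end{proposition}

\begin{proof}
Since $d(p,q)<2r$ and $d(q,p)<2\Lambda r$,
\[
B(p,r)\subset B(q,3\Lambda r)\subset B(q,Lr/2)\subset B(p,Lr).
\]
Hence $\cont(p,r)\le\rank(B(q,3\Lambda r),B(q,Lr/2))$. By Lemma \ref{L1}, the right side equals $\cont(q,r/2)$. The inequality for coranks follows from the last inclusion, because $m(\cdot,t)$ is nonincreasing in $t$.
\end{proof}

Let $a$ be the least integer with $2^a\ge2E\lambda^{n+1}$, and put $Q=(n+1)N^{a(n+1)}$.

\begin{proposition}\label{Pr3}
If $(p,r)$ is not compressible, there is a pair $(p',r')$ with
\[
\cont(p,r)\le Q\cont(p',r'),\qquad k(p',r')\ge k(p,r)+1 .
\]
\end{proposition}

\begin{proof}
Put $s=2^{-a}r$. By (H1), applied $a$ times, $B(p,r)$ is covered by $P\le N^a$ balls $B(p_i,s)$. We may assume that each of them meets $B(p,r)$, so that $d(p,p_i)<r+\Lambda s$. Since $(\Lambda+\lambda^{n+1})s\le r$, we have, in the notation of Lemma \ref{L2},
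\[
B(p,r)\subset U^0\subset U^{n+1}\subset B(p,2r)\subset B(p,Lr).
\]
Also $\nu\le P^{n+1}$. So Lemma \ref{L2} gives $\cont(p,r)\le Q\cont(p',r')$ for some $p'=p_i$ and $r'=\lambda^js$ with $j\le n$.

Let $q\in B(p',Lr')$. Then $q\in U^{n+1}\subset B(p,2r)$. As $(p,r)$ is not compressible, there is a point $x_0$, critical for $q$, with
\[
r/2\le d(q,x_0)\le3\Lambda r\le\rho .
\]
There is also a critical chain for $q$ of length $k(p,r)$, possibly empty, all of whose points are at distance at least $3\Lambda Er$ from $q$. Placing $x_0$ in front of it gives a critical chain of length $k(p,r)+1$. Finally,
\[
3\Lambda Er'\le3\Lambda E\lambda^ns\le r/8\le d(q,x_0).
\]
Thus $m(q,3\Lambda Er')\ge k(p,r)+1$ for every $q\in B(p',Lr')$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We show by descending induction on $k$ that every pair of corank at least $k$ has content at most $Q^{m_0-k}$. For $k=m_0+1$ there are no such pairs. Let $k\le m_0$, and let $(p,r)$ have corank at least $k$.

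Apply Proposition \ref{Pr2} repeatedly, for as long as the current pair is compressible. Each step halves the radius, keeps the center in $B(p,Lr)$, and decreases neither the content nor the corank. The injectivity radius has a positive lower bound on the compact closure of $B(p,Lr)$. So if the process never stops, we reach a contractible ball, and $\cont(p,r)\le1$. If it stops, Proposition \ref{Pr3} yields a pair $(p',r')$ of corank at least $k+1$ with
\[
\cont(p,r)\le Q\cont(p',r')\le Q^{m_0-k}.
\]
This completes the induction and proves the first assertion with $C_0=Q^{m_0}$.

Now let $\rho=\infty$ and fix $p$. The points critical for $p$ form a bounded set, since otherwise there would be arbitrarily long critical chains. Choose $r$ so that $B(p,r)$ contains them all. By Lemma \ref{L1}, the inclusion of $B(p,r)$ into each larger concentric ball is a homotopy equivalence. These balls exhaust $M$, so $H_*(B(p,r))\cong H_*(M)$. The dimension of this space is $\cont(p,r)\le C_0$.
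\end{proof}

\begin{remark}
The injectivity radius is used only to end the process. Compression costs nothing, so the number of compressions does not enter $C_0$. This is why the bound is unaffected by collapse.
\end{remark}

\section{Manifolds with flag curvature bounded below}\label{S5}

In this section $(M,F)$ is complete and $\Lambda$-uniform, with flag curvature at least $-\kappa^2$. We verify Hypothesis (H) and then prove Theorem \ref{T1}.

\begin{theorem}\label{T4}
Suppose that $\kappa\le1$ and $|\mathcal T_v(w)|\le F(v)F(w)^2$. Then Hypothesis (H) holds with $\rho=1$, $\sigma(s)=4\Lambda^2s$, and $N$ depending only on $n$ and $\Lambda$.
\end{theorem}

We use two propositions. The first is a form of the volume comparison in \cite{Sh1,Wu}. The second is in essence Ohta's estimate \cite{Oh}, stated for both the forward and the backward distance. We include proofs in order to have these exact statements.

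Put
\[
V_\kappa(r)=\int_0^r\Bigl(\frac{\sinh\kappa t}{\kappa}\Bigr)^{n-1}dt,
\]
with the usual meaning for $\kappa=0$. Then
\begin{equation}\label{V}
r^n/n\le V_\kappa(r)\le e^{(n-1)\kappa r}\,r^n/n .
\end{equation}
A set is \emph{$s$-separated} if its points are at mutual distance at least $s$ in the metric $\bar d(x,y)=\max\{d(x,y),d(y,x)\}$. Note that $d\le\bar d\le\Lambda d$.

\begin{proposition}\label{Pr4}
If $0<s\le r$, an $s$-separated subset of $B(p,r)$ has at most
\[
\Lambda^{2n}\,V_\kappa(3\Lambda r)\big/V_\kappa\bigl(s/(2\Lambda)\bigr)
\]
points. If $M$ has diameter at most $D$ and $0<s\le D$, an $s$-separated subset of $M$ has at most $\Lambda^{2n}V_\kappa(D)/V_\kappa(s/(2\Lambda))$ points.
\end{proposition}

\begin{proof}
Patching the metrics $g_X$ of nowhere vanishing local vector fields $X$ by a partition of unity, we obtain a Riemannian metric $h$ with $\Lambda^{-2}g_v\le h\le\Lambda^2g_v$ for all $v\ne0$. Let $\mu$ be its volume measure.

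Fix $q\in M$. Give the unit sphere $\Sigma=\{v\in T_qM:F(v)=1\}$ the Riemannian metric induced by the $g_v$. Its tangent space at $v$ is the $g_v$-orthogonal complement of $v$. Let $c_v$ be the geodesic with initial velocity $v$, and let $\tau(v)$ be its cut time. Take Jacobi fields along $c_v$ that vanish at $0$ and whose initial derivatives form an orthonormal basis of $T_v\Sigma$. They remain orthogonal to $\dot c_v$. For $t<\tau(v)$, let $J(v,t)$ be the $(n-1)$-volume that they span with respect to $g_{\dot c_v(t)}$. Put $J(v,t)=0$ for $t\ge\tau(v)$.

In a parallel orthonormal frame, $J=\det A$, where $A''+RA=0$, $A(0)=0$, $A'(0)=I$, and $\operatorname{tr}R\ge-(n-1)\kappa^2$. The usual Riccati comparison shows that $J(v,t)/V_\kappa'(t)$ is nonincreasing. Hence so is $W(r)/V_\kappa(r)$, where $W(r)=\int_\Sigma\int_0^rJ\,dt\,dv$. Before the cut time, the map $(v,t)\mapsto c_v(t)$ is injective, and its Jacobian with respect to $h$ lies between $\Lambda^{-n}J$ and $\Lambda^nJ$. The cut locus has measure zero. It follows that $\Lambda^{-n}W(r)\le\mu(B(q,r))\le\Lambda^nW(r)$, and so
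\begin{equation}\label{BG}
\frac{\mu(B(q,r_2))}{\mu(B(q,r_1))}\le\Lambda^{2n}\frac{V_\kappa(r_2)}{V_\kappa(r_1)}\qquad(0<r_1\le r_2).
\end{equation}

If the points $p_i$ are $s$-separated, the balls $B(p_i,s/(2\Lambda))$ are disjoint. In the first case they lie in $B(p,2r)$, which is contained in each $B(p_i,3\Lambda r)$. In the second case $M=B(p_i,D')$ for every $D'>D$. Both assertions now follow from \eqref{BG} with $q=p_i$.
\end{proof}

\begin{proposition}\label{Pr5}
Suppose that $|\mathcal T_v(w)|\le\delta F(v)F(w)^2$. Let $\gamma$ be a geodesic, and let $f(t)$ be either $d(p,\gamma(t))$ or $d(\gamma(t),p)$. If $f(t_0)=\ell>0$, there is a smooth function $\mathcal L\ge f$ near $t_0$ with $\mathcal L(t_0)=\ell$ and
\[
\mathcal L''(t_0)\le\Lambda^2\Bigl(\frac1\ell+\frac{\kappa^2\ell}{3}\Bigr)+\delta .
\]
\end{proposition}

\begin{proof}
We may take $t_0=0$. Put $w=\dot\gamma(0)$.

In the first case, let $c$ be a minimal geodesic from $p$ to $\gamma(0)$, and let $v=\dot c(\ell)$. Let $X$ be the parallel field along $c$ with $X(\ell)=w$. Its norm is constant, and $|X|^2=g_v(w,w)\le\Lambda^2$. Choose a variation $c_t$ with $c_t(0)=p$, $c_t(\ell)=\gamma(t)$, and variation field $U(s)=(s/\ell)X(s)$. Its length $\mathcal L(t)$ is at least $f(t)$, with equality at $t=0$.

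The integral in \eqref{second} is at most $\Lambda^2(1/\ell+\kappa^2\ell/3)$. The boundary term at $s=0$ vanishes. Since $\ddot\gamma(0)=-\Gamma(w)(w,w)$, the boundary term at $s=\ell$ is
\[
g_v\bigl(v,(\Gamma(v)-\Gamma(w))(w,w)\bigr)=-\mathcal T_v(w)\le\delta .
\]

In the second case, let $c$ be a minimal geodesic from $\gamma(0)$ to $p$, and let $v=\dot c(0)$. Take $X$ parallel with $X(0)=w$, and use a variation with $c_t(0)=\gamma(t)$, $c_t(\ell)=p$ and $U(s)=(1-s/\ell)X(s)$. The integral has the same bound, and the boundary terms contribute $\mathcal T_v(w)\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The balls of radius $r/2$ about the points of a maximal $(r/2)$-separated subset of $B(p,r)$ cover $B(p,r)$. By Proposition \ref{Pr4} and \eqref{V}, their number is at most
\begin{equation}\label{doubling}
\Lambda^{2n}(12\Lambda^2)^ne^{3(n-1)\Lambda\kappa r}.
\end{equation}
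Since $\kappa r\le1$, this proves (H1).

Let $c,\gamma,r,v,w$ be as in (H2). Let $f(t)$ be the left side of \eqref{fw} or \eqref{bw}, and let $\beta$ be $g_v(v,w)$ or $-g_v(v,w)$ respectively. Then $f(0)=r$, the function $f$ is $\Lambda$-Lipschitz, and $|\beta|\le\Lambda$. We must show that
\begin{equation}\label{goal}
f(t)\le r+\beta t+4\Lambda^2t^2/r .
\end{equation}
For $t\ge r/(2\Lambda)$ this is immediate, because $f(t)-r-\beta t\le2\Lambda t$.

On $[0,r/(2\Lambda)]$ we have $r/2\le f\le3r/2$. As $r\le1$, Proposition \ref{Pr5} gives at each point of this interval an upper support function for $f$ with second derivative at most
\[
\Lambda^2\Bigl(\frac2r+\frac12\Bigr)+1<\frac{4\Lambda^2}{r}.
\]
Therefore $f(t)-2\Lambda^2t^2/r$ is concave on the interval. Its right derivative at $0$ is at most $\beta$, by \eqref{first} applied to a variation of $c$. This gives \eqref{goal} and proves (H2).
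\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Multiplying $F$ by a constant $\alpha>0$ leaves $\Lambda$ and $\Gamma$ unchanged, and replaces $(\kappa,\delta,D)$ by $(\kappa/\alpha,\delta/\alpha,\alpha D)$. Take $\alpha=\kappa+\delta+1/D$. It then suffices to prove that
\begin{equation}\label{final}
\sum_i\dim H_i(M;\FF)\le C(n,\Lambda)\,D^ne^{(n-1)\kappa D}
\end{equation}
when $\kappa\le1$, $\delta\le1$ and $D\ge1$.

By Theorems \ref{T3} and \ref{T4}, $\cont(p,r)\le C_0(n,\Lambda)$ for $r\le1/(3\Lambda)$. Put $s=1/(3\Lambda\lambda^n)$, and let $p_1,\dots,p_P$ be a maximal $s$-separated subset of $M$. The balls $B(p_i,s)$ cover $M$. By Proposition \ref{Pr4} and \eqref{V},
\[
P\le C_1(n,\Lambda)\,D^ne^{(n-1)\kappa D}.
\]
If $B(p_i,\lambda^ns)$ meets $B(p_{i'},\lambda^ns)$, then $d(p_i,p_{i'})\le(1+\Lambda)/(3\Lambda)<1$. By the first part of Proposition \ref{Pr4}, for each $i$ this happens for at most $C_2(n,\Lambda)$ indices $i'$. So the number $\nu$ of Lemma \ref{L2} is at most $2^{C_2}P$. Here $U^0=U^{n+1}=M$, and that lemma gives
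\[
\sum_i\dim H_i(M;\FF)=\rank(M,M)\le(n+1)\,2^{C_2}P\,C_0 .
\]
This is \eqref{final}.
\end{proof}

Theorem \ref{T3} also applies to open manifolds. In the next statement the bound on $\mathcal T$ is replaced by the $2$-uniform smoothness of \cite{Oh}, which is a condition on the distance alone. The case $S=1$ of that condition is Alexandrov's condition of nonnegative curvature.

\begin{corollary}
Let $(M,F)$ be a complete, connected, reversible, $\Lambda$-uniform Finsler $n$-manifold of nonnegative flag curvature, compact or not. Suppose there is $S\ge1$ such that $t\mapsto d(p,\gamma(t))^2-St^2$ is concave for every point $p$ and every minimal geodesic $\gamma$. Then $\sum_i\dim H_i(M;\FF)\le C(n,\Lambda,S)$ for every field $\FF$.
\end{corollary}

\begin{proof}
The estimate \eqref{doubling} does not use $\mathcal T$, and for $\kappa=0$ it gives (H1) at all scales. Let $f$ and $\beta$ be as in the proof of Theorem \ref{T4}. Since $d$ is symmetric, the concavity assumption applies in both cases. Together with \eqref{first} it gives $f(t)^2\le r^2+2r\beta t+St^2$. Hence
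\[
f(t)\le\frac{r^2+f(t)^2}{2r}\le r+\beta t+\frac{St^2}{2r}.
\]
So Hypothesis (H) holds with $\rho=\infty$ and $\sigma(s)=Ss/2$, and Theorem \ref{T3} applies.
\end{proof}

\section{Open problems and remarks}

We end with some questions that our argument does not answer.

\begin{itemize}
\item Can $\delta$ be removed from Theorem \ref{T1}? The tangent curvature enters only through the boundary term of \eqref{second}. By Theorem \ref{T3}, it would be enough to derive (H2), with any modulus $\sigma$, from the bounds on the flag curvature and the uniformity constant.
\item If $F$ is reversible, then $\mathcal T_{-v}(w)=-\mathcal T_v(w)$, so a lower bound on $\mathcal T$, as in \cite{Oh}, is already a two-sided bound. Does a lower bound suffice for irreversible metrics? We use the upper bound only to obtain \eqref{bw}.
\item Hypothesis (H) can be phrased in a geodesic metric space, using one-sided derivatives of distance functions. Does it bound the \v Cech cohomology of a compact space of this kind? The main missing step is a substitute for Lemma \ref{L1}.
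\item For fixed $\Lambda$, our constant is doubly exponential in $n$, as was Gromov's original constant. What is the true rate of growth?
\end{itemize}

\end{document}
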